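\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\NN}{{}^*\mathbb{N}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[2]{\operatorname{cl}_{\rm u}^{\ba^{#2}}(0)_{#1}}
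\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ulim}{ulim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{div}

\title{A short proof that ultra-test ideals are multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamaguchi showed that, for a normal $\Q$-Gorenstein local domain $R$ essentially of finite type over $\C$, the ultra-test ideal $\tau_{\rm u}(R,\ba^t)$ equals the multiplier ideal $\J(R,\ba^t)$. We give a shorter proof. Like the original, it starts from the comparison theorem of Hara and Yoshida. One inclusion then follows from flatness of the non-standard hull, and the other from a single explicit ideal membership in characteristic $p$. Canonical covers and ultra-cohomology are not needed.
\end{abstract}

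\maketitle

\section{Introduction}

Test ideals come from the tight closure theory of Hochster and Huneke \cite{HH} and measure singularities by means of the Frobenius map. Multiplier ideals \cite{La} do the same in characteristic zero by means of a resolution. Hara \cite{Ha} and Smith \cite{Sm} found that the two agree for $\Q$-Gorenstein rings after reduction modulo large primes, and Hara and Yoshida \cite{HY} extended this to pairs $(R,\ba^t)$.

Ultraproducts make a Frobenius map available in characteristic zero. Schoutens \cite{S1} embedded a local ring $R$ essentially of finite type over $\C$ into an ultraproduct $R_\infty$ of rings $R_p$ of characteristic $p$, and he used the resulting ultra-Frobenii to characterize log terminal singularities \cite{S2}. Yamaguchi \cite{Y1} used the same maps to define the ultra-tight closure $\cl{E}{t}$ of zero in the injective hull $E$ of the residue field. He proved that its annihilator, the ultra-test ideal $\tau_{\rm u}(R,\ba^t)$, is the multiplier ideal \cite[Theorem 1.1]{Y1}. Our purpose is to simplify the proof of this theorem. We obtain it by computing the closure itself.

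\begin{thm}[Theorem \ref{main}]\label{intro}
Let $R$ be a normal $\Q$-Gorenstein local domain essentially of finite type over $\C$. For every non-zero ideal $\ba$ and every real number $t>0$,
\[
\cl{E}{t}=\Ann_E\J(R,\ba^t)\qquad\text{and}\qquad\tau_{\rm u}(R,\ba^t)=\J(R,\ba^t).
\]
\end{thm}

Here is the idea. Put $J=\J(R,\ba^t)$. As in \cite{Y1}, the theorem of Hara and Yoshida shows that $J$ is approximated by test ideals. These are sums of images of maps $F^e_*R_p\to R_p$ \cite{HT}, and an ultraproduct of such maps shows that $J$ kills the ultra-tight closure of zero in every module. The difficulty is the converse. The module $E$ is a direct limit, and an element which vanishes in $F^e_*R_p\otimes E_{R_p}$ might do so only at a stage depending on $p$ and $e$. Such a relation need not survive in $F^\eps_*R_\infty\otimes E$. We write the condition $J\eta=0$, for $\eta\in E$, as an inclusion of ideals, which passes to $R_p$. Lemma \ref{key} turns this inclusion into a tight closure relation at the \emph{second} stage of the limit, with a multiplier that comes from $R$. The ultraproduct of these relations says that $\eta\in\cl{E}{t}$.

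The proof in \cite{Y1} first compares $\tau_{\rm u}$ with a finitistic variant. It then establishes a transformation rule for $\tau_{\rm u}$ under canonical covers, and it settles the quasi-Gorenstein case using generic tight closure, ultra-cohomology on a log resolution, and the proof of \cite[Theorem 6.9]{HY}. Lemma \ref{key} and Propositions \ref{first} and \ref{second} replace all of these steps. Later work treats related comparisons with other tools. The paper \cite{Y2}, which also indicates a version of the theorem for divisor pairs, again uses local cohomology on a resolution, and \cite{TY} uses ultraproducts of absolute integral closures. In \cite{Y3}, the problem of unbounded stages is solved for $H^i_\m(F^\eps_*R_\infty)$ by means of $\mathrm{p}$-standard systems of parameters.

The techniques in Lemma \ref{key} are not new. Its first step is the Matlis duality argument of \cite[Lemma 2.1]{HT}; compare also \cite[Section 2.1]{TY}. The rest adapts the computation by which tight closure in $E$ is shown to be finitistic, due to Williams, MacCrimmon, Aberbach and Smith (see \cite{Wi}, \cite{AM}, \cite{Sm} and the proof of \cite[Theorem 1.13]{HY}). Yamaguchi also invokes that computation, for the preliminary step \cite[Proposition 5.13]{Y1}. What we add is the observation that, when applied to $\Ann_EJ$, it gives the hard inclusion outright.

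\section{Ultraproducts}

Fix a non-principal ultrafilter on the set of primes. A statement holds for \emph{almost all} $p$ if the set of primes for which it holds is in the ultrafilter. The \emph{ultraproduct} $\ulim A_p$ is the quotient of $\prod_pA_p$ in which sequences that agree for almost all $p$ are identified, and $\ulim a_p$ is the class of $(a_p)$. If the $A_p$ are rings and $n$ is fixed, it is immediate that
\begin{equation}\label{los}
\ulim b_p\in(\ulim g_{1p},\dots,\ulim g_{np})\iff b_p\in(g_{1p},\dots,g_{np})\text{ for almost all }p.
\end{equation}
We also fix an isomorphism of fields $\C\cong\ulim\Fp$ \cite[Theorem 2.4]{S1}.

\section{Non-standard hulls and approximations}

We recall Schoutens' construction. Let $R=S_\p$, where $S$ is a finitely generated $\C$-algebra and $\p$ is a prime. Write each coefficient of the equations of $S$, and of generators of $\p$, as an element of $\ulim\Fp$. This produces $\Fp$-algebras $S_p$ with ideals $\p_p$, which are prime for almost all $p$. The rings $R_p=(S_p)_{\p_p}$ form an \emph{approximation} of $R$, and $R_\infty=\ulim R_p$ is its \emph{non-standard hull}.

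Under the natural map $R\to R_\infty$ we write $x\in R$ as $\ulim x_p$. For an ideal $I=(g_1,\dots,g_n)$ we put $I_p=(g_{1p},\dots,g_{np})$. Different choices give the same objects for almost all $p$, and $I\mapsto I_p$ respects sums and products.

\begin{prop}[{\cite[Section 4]{S1}}]\label{hull}
The map $R\to R_\infty$ is faithfully flat. If $x_1,\dots,x_d$ is a system of parameters of $R$, then $x_{1p},\dots,x_{dp}$ is one of $R_p$ for almost all $p$.
\end{prop}

By \eqref{los} and faithful flatness, ideals $I,I'$ of $R$ satisfy
\begin{equation}\label{transfer}
I\subseteq I'\iff I_p\subseteq I'_p\text{ for almost all }p.
\end{equation}

A \emph{model} of $S$ is a finitely generated algebra $S_A$ over a finitely generated subring $A\subseteq\C$ such that $S_A\otimes_A\C=S$. Approximations are general geometric fibers of a model, in the following sense.

\begin{lem}[{cf.\ \cite[Proposition 2.18]{S2}}]\label{model}
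For almost all $p$ there are homomorphisms $\gamma_p\colon A\to\Fp$ such that base change along $\gamma_p$ gives approximations of $S$ and of the elements of $S_A$. Any non-empty open subset of $\Spec A$ contains the closed point $\mu_p=\Ker\gamma_p$ for almost all $p$.
\end{lem}

\begin{proof}
Write $A=\Z[\alpha_1,\dots,\alpha_n]$ and $\alpha_i=\ulim\alpha_{ip}$. The ideal of relations among the $\alpha_i$ is finitely generated, so $\alpha_i\mapsto\alpha_{ip}$ defines a homomorphism $\gamma_p$ for almost all $p$. Its image is a finite field. We have $\alpha=\ulim\gamma_p(\alpha)$ for all $\alpha\in A$. This gives the first assertion, and shows that each $\alpha\neq0$ lies outside almost all $\mu_p$.
\end{proof}

A \emph{canonical ideal} of a normal domain is an ideal isomorphic to its canonical module.

\begin{cor}\label{canonical}
Let $R$ be normal and $\Q$-Gorenstein. There are a canonical ideal $\omega$, an integer $r\geq1$ and $f\in R$ with $\omega^{(r)}=fR$ such that, for almost all $p$, the ring $R_p$ is a normal domain, $\omega_p$ is a canonical ideal of $R_p$, and $\omega_p^{(r)}=f_pR_p$.
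\end{cor}

\begin{proof}
We may choose $S$ to be a normal domain with a canonical ideal $\omega_S$ such that $\omega_S^{(r)}=fS$. This means that $\omega_S$ is reflexive and that, on the smooth locus, $\omega_S\cong\Omega_S^{\dim S}$ and $\omega_S^r=(f)$. By the usual spreading out \cite[\S9]{EGA}, these properties, and that of being a normal domain, hold on the geometric fibers of a suitable model over a non-empty open subset of $\Spec A$. Apply Lemma \ref{model} and localize.
\end{proof}

\section{Multiplier ideals and test ideals}

In this section all local rings are normal $\Q$-Gorenstein domains essentially of finite type over a perfect field, and $\ba$ is a non-zero ideal. In characteristic $p$ we write $q=p^e$. The ideal $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$, and $F^e_*R$ is $R$ with the module structure $x\cdot F^e_*b=F^e_*(x^qb)$. It is a finitely generated module.

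\begin{defn}[{\cite[Definition 9.3.60]{La}}]\label{multiplier}
Let $X=\Spec R$ be normal, $\Q$-Gorenstein and essentially of finite type over $\C$. Let $\sigma\colon Y\to X$ be a log resolution of $\ba$, with $\ba\sO_Y=\sO_Y(-Z)$. For real $t>0$, the \emph{multiplier ideal} is
\[
\J(R,\ba^t)=H^0\bigl(Y,\sO_Y(\lceil K_Y-\sigma^*K_X-tZ\rceil)\bigr).
\]
\end{defn}

This ideal is non-zero and commutes with localization. For the rest of this section, $t>0$ is rational.

\begin{defn}[\cite{HY}]
Let $R$ have characteristic $p$. An element $z$ lies in $I^{*\ba^t}$ if there is $c\neq0$ with $c\,\ba^{\lceil tq\rceil}z^q\subseteq I^{[q]}$ for all large $q$. The \emph{test ideal} is $\tau(R,\ba^t)=\bigcap_I(I:I^{*\ba^t})$, the intersection being over all ideals.
\end{defn}

We quote three results on test ideals, namely the two parts of the next proposition and the theorem following it.

\begin{prop}\label{facts}
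Let $R$ be local of characteristic $p$. Then $\tau=\tau(R,\ba^t)$ is non-zero, and every non-zero $c\in\tau$ has the following properties.
\begin{enumerate}
\item[(i)] For every $e_0\geq0$,
\[
\tau=\sum_{e\geq e_0}\ \sum_{\varphi\in\Hom_R(F^e_*R,R)}\varphi\bigl(F^e_*(c\,\ba^{\lceil tp^e\rceil})\bigr).
\]
\item[(ii)] For every system of parameters $u_1,\dots,u_d$,
\[
c\cdot\bigl((u_1,\dots,u_{d-1}):u_d\bigr)\subseteq(u_1,\dots,u_{d-1}).
\]
\end{enumerate}
\end{prop}

Part (i) is \cite[Lemma 2.1 and Remark 2.5]{HT}. The condition $(*)$ assumed there holds for our rings, as recalled in \cite[Section 1]{HT}. Part (ii) is colon capturing, $(u_1,\dots,u_{d-1}):u_d\subseteq(u_1,\dots,u_{d-1})^*$ \cite[Section 7]{HH}, together with the trivial inclusion $I^*\subseteq I^{*\ba^t}$.

\begin{thm}[{\cite[Theorem 6.8]{HY}}]\label{HY}
Let $S$ be a normal $\Q$-Gorenstein domain of finite type over $\C$, and let $\bb$ be a non-zero ideal. Choose models $S_A$, $\bb_A$, $J_A$ of $S$, $\bb$, $\J(S,\bb^t)$ over a sufficiently large $A$. Then, for all closed points $\mu$ of some non-empty open subset of $\Spec A$, every local ring $T$ of $S_A/\mu S_A$ is normal and $\Q$-Gorenstein and satisfies $J_AT=\tau(T,(\bb_AT)^t)$.
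\end{thm}

The translation into approximations is \cite[Theorem 4.6]{Y1}. We include a proof.

\begin{cor}\label{approx}
If $R$ is local and essentially of finite type over $\C$, then $\J(R,\ba^t)_p=\tau(R_p,\ba_p^t)$ for almost all $p$.
\end{cor}

\begin{proof}
Write $R=S_\p$ and $\ba=\bb R$ with $S,\bb$ as in Theorem \ref{HY}. Let $T$ be the local ring of $S_A/\mu_pS_A$ dominated by $R_p$. By Lemma \ref{model} and Theorem \ref{HY}, it suffices to show that $\tau(T,(\bb_AT)^t)R_p=\tau(R_p,\ba_p^t)$.

The domain $R_p$ is a localization of $T\otimes_k\Fp$, where $k=A/\mu_p$ is finite. In particular it is algebraic over $T$, so some non-zero $c\in T$ lies in both test ideals. Moreover, $R_p$ is flat over $T$ and $F^e_*R_p=F^e_*T\otimes_TR_p$. Hence the sum in Proposition \ref{facts}(i), formed with this $c$, commutes with the base change $T\to R_p$.
\end{proof}

We now fix a presentation of the injective hull, valid in any characteristic.

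\begin{notation}\label{setup}
Let $(R,\m)$ be local of dimension $d$, and let $\omega$ be a canonical ideal with $\omega^{(r)}=fR$. Put $\omega^{-1}=\{g\in\Frac R\mid g\omega\subseteq R\}$. For a system of parameters $x_1,\dots,x_d$, put
\[
y=x_1\cdots x_d,\qquad I_n=(x_1^n,\dots,x_d^n)\,\omega.
\]
Since $R$ is normal, local duality identifies the injective hull of $R/\m$ with
\begin{equation}\label{E}
E=H^d_\m(\omega)=\varinjlim\bigl(\omega/I_1\xrightarrow{\ y\ }\omega/I_2\xrightarrow{\ y\ }\cdots\bigr).
\end{equation}
We call the system of parameters \emph{adapted} if $y/x_i\in\omega\omega^{-1}$ for all $i$.
\end{notation}

Adapted systems exist, because $\omega\omega^{-1}$ lies in no prime of height at most one. Indeed, this ideal is $R$ if $d\leq1$, and otherwise we can choose $x_1$ and $x_2$ in it. If $x_1,\dots,x_d$ is adapted, then so is $x_1^n,\dots,x_d^n$.

\begin{lem}\label{key}
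In Notation \ref{setup}, suppose that $R$ has characteristic $p$ and that $x_1,\dots,x_d$ is adapted. Let $0\neq c\in\tau=\tau(R,\ba^t)$, and let $z\in\omega$ satisfy $\tau z\subseteq I_1$. Then
\[
fc^{d+1}a\,(yz)^q\in I_2^{[q]}\qquad\text{for all }q=p^e\text{ and all }a\in\ba^{\lceil tq\rceil}.
\]
\end{lem}

\begin{proof}
Let $\eta\in E$ be the image of $z+I_1$, so that $\tau\eta=0$. As $F^e_*R$ is finitely generated and $E$ is injective, the map
\[
F^e_*R\otimes_RE\to\Hom_R\bigl(\Hom_R(F^e_*R,R),E\bigr),\qquad b\otimes\xi\mapsto\bigl(\varphi\mapsto\varphi(b)\xi\bigr),
\]
is an isomorphism. Every $\varphi(F^e_*(ca))$ lies in $\tau$ by Proposition \ref{facts}(i), so $F^e_*(ca)\otimes\eta=0$. By \eqref{E}, there is $s\geq1$ such that $F^e_*(ca)\otimes y^sz$ vanishes in $F^e_*R\otimes\omega/I_{s+1}$, and hence in $F^e_*R\otimes R/I_{s+1}$. That is,
\[
y^{sq}caz^q\in\bigl(x_1^{(s+1)q},\dots,x_d^{(s+1)q}\bigr)\,\omega^{[q]}.
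\]
Put $m=\lfloor q/r\rfloor$. Since $\omega^{[q]}\subseteq\omega^{rm}\subseteq f^mR$, we can write $caz^q=f^mv$ with $v\in R$. Cancelling $f^m$ gives
\begin{equation}\label{stage}
y^{sq}v\in\bigl(x_1^{(s+1)q},\dots,x_d^{(s+1)q}\bigr).
\end{equation}

Next we remove $s$. Suppose that $u_1,\dots,u_d$ is a system of parameters and $u_d^sw\in(u_1,\dots,u_{d-1},u_d^{s+1})$. Then $u_d^s(w-bu_d)\in(u_1,\dots,u_{d-1})$ for some $b\in R$, so $cw\in(u_1,\dots,u_d)$ by Proposition \ref{facts}(ii). Starting from \eqref{stage}, apply this $d$ times, with $x_1^q,\dots,x_d^q$ in turn in the role of $u_d$. We get $c^dv\in(x_1^q,\dots,x_d^q)$. Therefore
\[
fc^{d+1}a\,(yz)^q=f^{m+1}y^qc^dv\in\sum_{i=1}^dx_i^{2q}\cdot f^{m+1}(y/x_i)^qR.
\]

It remains to check that $f^{m+1}(y/x_i)^q\in\omega^{[q]}$. Write $y/x_i=\sum_jw_jg_j$ with $w_j\in\omega$ and $g_j\in\omega^{-1}$. Let $D\geq0$ be the divisor with $\omega=R(-D)$. Then $\Div f=rD$ and $\Div g_j\geq-D$, so
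\[
\Div(f^{m+1}g_j^q)\geq\bigl((m+1)r-q\bigr)D\geq0.
\]
Thus $f^{m+1}g_j^q\in R$, and $f^{m+1}(y/x_i)^q=\sum_jw_j^q\,f^{m+1}g_j^q$ lies in $\omega^{[q]}$.
\end{proof}

\section{Ultra-test ideals}

From now on $(R,\m)$ is a normal $\Q$-Gorenstein local domain of dimension $d$, essentially of finite type over $\C$. We let $E$ be the injective hull of $R/\m$, $\ba$ a non-zero ideal, and $t$ a positive real number.

\begin{notation}
Let $\eps=\ulim e_p$ be an element of $\NN=\ulim\N$. The \emph{ultra-Frobenius} $F^\eps\colon R\to R_\infty$ is the ring homomorphism $x\mapsto\ulim x_p^{p^{e_p}}$. We write $F^\eps_*R_\infty$ for $R_\infty$ with the $R$-module structure $x\cdot F^\eps_*b=F^\eps_*(F^\eps(x)b)$. The ideal $\ulim\ba_p^{\lceil tp^{e_p}\rceil}$ of $R_\infty$ is denoted by $\ba^{\lceil t\pi^\eps\rceil}$.
\end{notation}

\begin{defn}[{\cite[Definitions 5.4 and 5.5]{Y1}}]
Let $M$ be an $R$-module. An element $\eta\in M$ belongs to the \emph{ultra-tight closure} $\cl{M}{t}$ if there is a non-zero $c\in R$ such that
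\begin{equation}\label{closure}
F^\eps_*(ca)\otimes\eta=0\ \text{ in }F^\eps_*R_\infty\otimes_RM\qquad\text{for all }\eps\in\NN\text{ and }a\in\ba^{\lceil t\pi^\eps\rceil}.
\end{equation}
The \emph{ultra-test ideal} is $\tau_{\rm u}(R,\ba^t)=\Ann_R\cl{E}{t}$.
\end{defn}

Put $J=\J(R,\ba^t)$. When $t$ is rational, Corollaries \ref{canonical} and \ref{approx} show that, for almost all $p$, the results of Section 4 apply to $R_p$ and $J_p=\tau(R_p,\ba_p^t)$.

\begin{prop}\label{first}
If $t$ is rational, then $J$ annihilates $\cl{M}{t}$ for every $R$-module $M$.
\end{prop}

\begin{proof}
Let $\eta$ and $c$ satisfy \eqref{closure}. Replacing $c$ by a non-zero multiple, we may assume that $c\in J$. Put $I=\Ann_R\eta$ and suppose that $J\not\subseteq I$. By \eqref{transfer}, $J_p\not\subseteq I_p$ for almost all $p$. Hence, for almost all $p$, Proposition \ref{facts}(i) provides $e_p\geq1$, $a_p\in\ba_p^{\lceil tp^{e_p}\rceil}$ and an $R_p$-linear map $\varphi_p\colon F^{e_p}_*R_p\to R_p$ with
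\[
\varphi_p\bigl(F^{e_p}_*(c_pa_p)\bigr)\notin I_p.
\]
Let $\eps=\ulim e_p$ and $a=\ulim a_p$. Applying the $\varphi_p$ componentwise gives an $R$-linear map $\varphi\colon F^\eps_*R_\infty\to R_\infty$, and $b=\varphi(F^\eps_*(ca))$ is not in $IR_\infty$ by \eqref{los}.

On the other hand, applying $\varphi\otimes\mathrm{id}_M$ to \eqref{closure} gives $b\otimes\eta=0$ in $R_\infty\otimes_RM$. By flatness, the inclusion $R/I\cong R\eta\subseteq M$ induces an injection $R_\infty/IR_\infty\to R_\infty\otimes_RM$. So $b\in IR_\infty$, a contradiction.
\end{proof}

\begin{prop}\label{second}
If $t$ is rational, then $\Ann_EJ\subseteq\cl{E}{t}$.
\end{prop}

\begin{proof}
Choose $\omega,r,f$ as in Corollary \ref{canonical}, an adapted system of parameters $x_1,\dots,x_d$, and a non-zero $c\in J$. Let $\eta\in\Ann_EJ$, and represent it in \eqref{E} by $z+I_n$ with $z\in\omega$. Since $J$ is finitely generated, we can take the representative at a stage $n$ where $Jz\subseteq I_n$. After replacing each $x_i$ by $x_i^n$, we may assume that $n=1$.

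As $f\in\omega$, the module $\bc=f\omega^{-1}$ is an ideal of $R$, and
\[
Jz\subseteq I_1,\qquad z\in\omega,\qquad\bc\,\omega\subseteq fR,\qquad f\cdot(y/x_i)\in\bc\,\omega\quad(1\leq i\leq d).
\]
By \eqref{transfer}, the same relations hold in $R_p$ for almost all $p$. The last two show that the system of parameters $x_{1p},\dots,x_{dp}$ is adapted. So Lemma \ref{key} gives, for almost all $p$,
\[
f_pc_p^{d+1}\,\ba_p^{\lceil tq\rceil}(y_pz_p)^q\subseteq(I_2)_p^{[q]}\qquad\text{for every power }q\text{ of }p.
\]
The ideal on the right is generated by the $q$-th powers of the approximations of a fixed finite set of generators of $I_2$. Thus, with $c'=fc^{d+1}\neq0$, we obtain from \eqref{los} that
\begin{equation}\label{relation}
c'aF^\eps(yz)\in F^\eps(I_2)R_\infty\qquad\text{for all }\eps\in\NN\text{ and }a\in\ba^{\lceil t\pi^\eps\rceil}.
\end{equation}

The map $\omega/I_2\to E$ in \eqref{E} sends $yz+I_2$ to $\eta$. It extends to $R/I_2$ because $E$ is injective, so $\eta=yz\xi$ for some $\xi\in E$ with $I_2\xi=0$. By \eqref{relation},
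\[
F^\eps_*(c'a)\otimes\eta=F^\eps_*\bigl(c'aF^\eps(yz)\bigr)\otimes\xi\in(I_2\cdot F^\eps_*R_\infty)\otimes\xi=0.
\]
Hence $\eta\in\cl{E}{t}$.
\end{proof}

\begin{thm}\label{main}
For every real $t>0$, we have $\cl{E}{t}=\Ann_EJ$ and $\tau_{\rm u}(R,\ba^t)=J$.
\end{thm}

\begin{proof}
For rational $t$, the first equality follows from Propositions \ref{first} and \ref{second}. Let $t$ be irrational. In Definition \ref{multiplier}, the coefficients of $K_Y-\sigma^*K_X-tZ$ along the components of $Z$ are then irrational, so the round-up does not change when $t$ is moved slightly. Choose rational numbers $0<t_1<t<t_2$ with $\J(R,\ba^{t_1})=\J(R,\ba^{t_2})=J$. Condition \eqref{closure} becomes weaker as the exponent grows, so
\[
\Ann_EJ=\cl{E}{t_1}\subseteq\cl{E}{t}\subseteq\cl{E}{t_2}=\Ann_EJ.
\]
This proves the first equality for all $t$. Finally, $\Ann_EJ=\Hom_R(R/J,E)$ is the Matlis dual of $R/J$, so its annihilator in $R$ is $J$.
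\end{proof}

\end{document}
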